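\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\d{\partial}
\def\e{\epsilon}
\def\va{\varphi}

\begin{document}
\title{The uniqueness problem for conformal products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the uniqueness problem for conformal products with factors of dimension at least two. That is, we determine all conformal manifolds that carry two such product structures with different Weyl connections. Locally there are four families. The least expected one is built on the manifold of spheres tangent to two cyclides of Dupin. It contains conformal classes on $\Sf^p\times\Sf^q$ with two product structures that do not commute and are not closed. On a compact simply connected manifold, it is the only alternative to the two elementary families.
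\end{abstract}

\section{Introduction}

In how many ways can a conformal manifold be a product? For a Riemannian manifold the answer is given by de Rham's theorem, since all local splittings are read from the holonomy of one connection. The conformal notion is more flexible. A \emph{conformal product} is a product of two manifolds endowed with the class of a metric $e^{2f_+}g_++e^{2f_-}g_-$, where $f_\pm$ are arbitrary functions on the product. Belgun and Moroianu \cite{bm} showed that, locally, these structures correspond to Weyl connections with reducible holonomy. By \cite{ms}, in dimension $n\neq4$ they account for all nonclosed Weyl connections with nongeneric holonomy. Two product structures in one conformal class may have different Weyl connections, and the uniqueness problem asks for all manifolds on which this happens.

The earlier results known to us assume that one of the two structures is a Riemannian product and that the manifold is complete. Conformal maps between complete Riemannian products were studied by Tashiro and Miyashita \cite{tm}. Moroianu \cite{mo} proved that two nonhomothetic conformal metrics with reducible holonomy on a compact manifold are triple warped products. Belgun, Flamencourt and Moroianu \cite{bfm} allowed the second structure to be closed and not exact. Moroianu and Pilca \cite{mp} allowed it to be arbitrary, and obtained triple products under any of six additional hypotheses. In another direction, Jiang \cite{ji} recently classified single analytic product structures on compact simply connected manifolds.

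In this paper both structures are arbitrary, and the problem is solved locally, provided that the factors have dimension at least two. Two of the resulting families are elementary: triple products, and a family that depends on two functions of one variable. The third comes from the standard product structures of the round sphere. The fourth has no counterpart in the work just described. The oriented hyperspheres of $\Sf^{m+1}$ that touch two given cyclides of Dupin form a conformal manifold of dimension $m$, and each cyclide turns it into a conformal product. We also show that, outside the elementary families, a compact simply connected solution is a warped product over a manifold of this kind. Structures with a factor of dimension one, which amount to umbilical foliations of codimension one, are not treated.

Our method is the one that Dajczer and Tojeiro \cite{dt}, building on Samuel \cite{sa}, used for conformal immersions with the same Gauss map. The two objects are compared by means of an orthogonal tensor, the complexified tangent bundle is split into its eigenbundles, and the real eigenvalues lead to warped products through Hiepko's theorem. Here the tensor is the composition of the two involutions that define the product structures. Their commutator and the relevant curvature identity were already used in \cite{mp}, in the case where one structure is Riemannian.

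Section 2 collects facts on a single product structure. In Section 3 we show that the complex eigenvalues of the orthogonal tensor force a system of differential equations on a pair. The examples are given in Section 4. Section 5 contains the main results and the remaining tools, and the last two sections contain the proofs.

\section{Conformal product structures}

Let $M^n$ be a connected conformal manifold. Fix a metric $g=\<\,,\,\>$ in its class, with Levi-Civita connection $\n$ and curvature tensor $R$. We identify vectors with one-forms and set $(X\wedge Y)Z=\<Y,Z\>X-\<X,Z\>Y$. For endomorphisms $A,A'$ we write
$$
(A\wedge A')(X,Y)=AX\wedge A'Y+A'X\wedge AY.
$$
This is an algebraic curvature tensor if $A$ and $A'$ are symmetric.

A \emph{product structure} is an orthogonal involution $S\neq\pm I$ of $TM$ that is parallel for a Weyl connection $D_X=\n_X+\theta(X)I-\theta\wedge X$. Equivalently, $S$ is parallel for the metric connection $\hat D_X=\n_X-\theta\wedge X$, that is,
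\begin{equation}\label{S}
\n_XS=[\theta\wedge X,S].
\end{equation}
By \cite{bm}, this happens if and only if $M^n$ is locally a product whose factors are tangent to the eigenbundles $E_\pm$ of $S$, and $g=e^{2f_+}g_++e^{2f_-}g_-$ for metrics $g_\pm$ on the factors. The bundles $E_\pm$ are then umbilical, and $\theta=-df_\mp$ on $E_\pm$. In particular, $S$ determines $D$. The structure is \emph{closed} if $d\theta=0$.

Let $\cR_S$ be the space of algebraic curvature tensors whose values commute with $S$. By the Bianchi identity, its elements are the sums of a curvature tensor on $E_+$ and one on $E_-$. Conjugation by $S$ turns the values of $A\wedge A'$ into those of $SA\wedge SA'$. Hence, for every $A$,
\begin{equation}\label{comm}
\mbox{the values of }A\wedge I+SA\wedge S\mbox{ commute with }S.
\end{equation}

\begin{proposition}\label{single}
Let $G$ and $F$ be the symmetric and skew-symmetric parts of $Q=\n\theta-\theta\otimes\theta+\frac12|\theta|^2I$. Then the values of $R-Q\wedge I$ commute with $S$, the tensor $F$ anticommutes with $S$, and
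$$
R-G\wedge I+SF\wedge S\in\cR_S.
$$
\end{proposition}

\begin{proof}
The tensor $R-Q\wedge I$ is the curvature of $\hat D$. The local expression of $\theta$ shows that $d\theta=2\<F\,\cdot\,,\cdot\,\>$ vanishes on $E_+$ and on $E_-$. Thus $F$ anticommutes with $S$, and $SF$ is symmetric. The last assertion follows by adding $F\wedge I+SF\wedge S$ to $R-Q\wedge I$ and using (\ref{comm}).
\end{proof}

\section{The basic lemma}

From now on, a \emph{pair} consists of two product structures $S$ and $P$ whose four eigenbundles have rank at least two. Objects attached to $P$ carry a prime. We set
$$
\xi=\tfrac12(\theta-\theta'),\qquad C=SP-PS,\qquad \{S,P\}=SP+PS.
$$
The one-form $\xi$ does not depend on the metric, and it vanishes exactly where $D=D'$. We are free to exchange $S$ and $P$ and to change their signs.

\subsection{The complexified orthogonal tensor}

The orthogonal tensor $T=SP$ gives a pointwise decomposition
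$$
TM\otimes\C=L_+\oplus L_-\oplus L_c,
$$
where $L_\pm=\ker(T\mp I)$ and $L_c$ is the sum of the eigenspaces $L_\lambda$ with $\lambda\notin\R$. We use the same symbols for the real forms of the three summands. Writing $L_{\e\delta}=E_\e\cap E'_\delta$ for signs $\e,\delta$, we have
$$
L_+=L_{++}\oplus L_{--},\qquad L_-=L_{+-}\oplus L_{-+},\qquad \ker C=L_+\oplus L_-.
$$
We say that $L_{\e\delta}$ and $L_{-\e,-\delta}$ are \emph{opposite}.

Since $STS=T^{-1}$, the map $Z\mapsto S\bar Z$ is a real structure on $L_\lambda$. The real and imaginary parts of a nonzero fixed vector span a plane $\Pi$ that is invariant under $S$ and $P$. We call it a \emph{principal plane}. It has orthonormal bases $x\in E_+$, $y\in E_-$ and $x'\in E'_+$, $y'\in E'_-$ with
$$
x'=\cos\tau\,x+\sin\tau\,y,\qquad y'=-\sin\tau\,x+\cos\tau\,y,\qquad 0<\tau<\pi/2.
$$
On $\Pi$ we have $\{S,P\}=2\kappa I$ with $\kappa=\cos2\tau$, and $I,S,P,C$ is a basis of the endomorphisms. The space $L_c$ is an orthogonal sum of principal planes. If $\dim L_c=2$, the assumption on the ranks forces two opposite spaces $L_{\e\delta}$ to be nonzero.

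A point is \emph{isoclinic} if $n=4$, $C\neq0$ and $\{S,P\}$ is a multiple of $I$.

\begin{lemma}\label{first}
The following holds on an open subset:
\begin{itemize}
\item[(i)] If two opposite spaces $L_{\e\delta}$ form nonzero subbundles, then $\xi$ vanishes on both.
\item[(ii)] If all points are isoclinic, then $\xi=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For sections $Z,W$ of the two subbundles, $\<\n_XZ,W\>$ equals both $\<(\theta\wedge X)Z,W\>$ and $\<(\theta'\wedge X)Z,W\>$. Hence $\<X,Z\>\xi(W)=\<X,W\>\xi(Z)$ for all $X$.

(ii) We have $\hat DS=0$ and $\hat D_XP=-2[\xi\wedge X,P]$. Differentiating $\{S,P\}=2\kappa I$ shows that the block of $[\xi\wedge X,P]$ on the plane $E_+$ is a multiple of the identity. For $X\in E'_+$ we have $[\xi\wedge X,P]=2(X\otimes\zeta+\zeta\otimes X)$, where $\zeta$ is the $E'_-$-component of $\xi$. A symmetric product of two nonzero vectors in a plane is not a multiple of the identity, and $E'_\pm$ project injectively into $E_+$. Thus $\zeta=0$. The other component vanishes in the same way.
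\end{proof}

The classification rests on the next fact. We write $A(X,Y)=\<AX,Y\>$.

\begin{lemma}\label{basic}
At a nonisoclinic point where $C\neq0$, let $A$ be an endomorphism such that
\begin{equation}\label{star}
A(X,X')\<Y,Y'\>+\<X,X'\>A(Y,Y')=A(X,Y')\<Y,X'\>+\<X,Y'\>A(Y,X')
\end{equation}
for all $X\in E_+$, $Y\in E_-$, $X'\in E'_+$ and $Y'\in E'_-$. Then $A$ is a linear combination of $S$ and $P$.
\end{lemma}

\begin{proof}
Taking the four vectors in one plane, we see that $A$ has zero trace on every principal plane, and on every plane spanned by nonzero vectors of two opposite spaces. Fix a principal plane $\Pi$. Since $S$ and $P$ satisfy (\ref{star}), we may assume that the block of $A$ on $\Pi$ is $tC=2t(\kappa I-PS)$ for some $t\in\R$. We must show that $A=0$.

Apply (\ref{star}) to vectors $Z\in E_\e$, $Z'\in E'_\delta$ orthogonal to $\Pi$ and unit vectors $W\in E_{-\e}$, $W'\in E'_{-\delta}$ in $\Pi$. This gives
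$$
A(Z,Z')\<W,W'\>=-\<Z,Z'\>A(W,W')=2t(\e\delta-\kappa)\<Z,Z'\>\<W,W'\>.
$$
As $\<W,W'\>\neq0$, the block of $A$ on $\Pi^\perp$ is $2t(PS-\kappa I)$.

We claim that $t=0$. If $\dim L_c=2$, this follows from the trace on a plane spanned by vectors of opposite spaces, because $|\kappa|<1$. Otherwise, there is a principal plane $\Pi_1\perp\Pi$. If $t\neq0$, the trace on $\Pi_1$ gives $\kappa_1=\kappa$, so the block of $A$ on $\Pi_1$ is $-tC$. Exchanging the two planes, we find that the block on $(\Pi\oplus\Pi_1)^\perp$ equals both $2t(PS-\kappa I)$ and its negative. But $PS-\kappa I$ is invertible. Hence $n=4$ and the point is isoclinic, and this proves the claim.

Now let $X'\in E'_+$ and $Y'\in E'_-$ be orthogonal to $\Pi$. The cases of (\ref{star}) with three vectors in $\Pi$ give $A(x',X')=0=A(y',Y')$. The cases in which only $X$, or only $Y$, lies in $\Pi$ then give
$$
A(y',X')\,Y'=A(x',Y')\,(\tan\tau\,X'_+-\cot\tau\,X'_-),
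$$
where $X'_\pm$ are the $E_\pm$-components of $X'$. Both $X'$ and $Y'$ range over nonzero spaces. If $A(\Pi,\Pi^\perp)\neq0$, this identity forces both spaces to be lines, so $n=4$. Moreover, $\<X',Y'\>=0$ yields $|X'_-|=\tan\tau\,|X'_+|$, and again the point is isoclinic. Thus $A(\Pi,\Pi^\perp)=0$. Finally, $A^t$ satisfies (\ref{star}) with $S$ and $P$ exchanged, so $A(\Pi^\perp,\Pi)=0$ as well.
\end{proof}

\subsection{The structure equations}

Let $\U$ be the open subset where $\xi\neq0$ and $C\neq0$. A point of $\U$ is \emph{exceptional} if $S+P$ or $S-P$ has rank two, that is, if $\dim L_c=2$ and one of $L_\pm$ is trivial. The other points of $\U$ are \emph{regular}.

\begin{proposition}\label{struct}
On $\U$ we have $d\theta'=-d\theta$. Hence there is locally a metric in the class, unique up to a constant factor, for which $\theta=\xi=-\theta'$. For this metric there are smooth functions $a,b,c$ such that
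\begin{equation}\label{xi}
\n_XS=[\xi\wedge X,S],\qquad \n_XP=-[\xi\wedge X,P],\qquad \n\xi=aS+bP+\tfrac c2C.
\end{equation}
\end{proposition}

\begin{proof}
The tensors $S,P,C$ are linearly independent on $\U$. By Lemma \ref{first} and continuity, it suffices to argue at nonisoclinic points. Proposition \ref{single} gives
\begin{equation}\label{diff}
(G-G')\wedge I-SF\wedge S+PF'\wedge P\in\cR_S+\cR_P.
\end{equation}
Regard these tensors as symmetric operators on bivectors, and evaluate them on $X\wedge Y$ and $X'\wedge Y'$, with vectors as in (\ref{star}). The right-hand side contributes nothing. Also, $SF\wedge S=F\wedge I$ on $X\wedge Y$, and $PF'\wedge P=F'\wedge I$ on $X'\wedge Y'$. It follows that $A=G-G'-F-F'$ satisfies (\ref{star}). By Lemma \ref{basic}, we have $F'=-F$ and $G-G'=2aS+2bP$. It remains to show that $F$ is a multiple of $C$.

Since $S\wedge I\in\cR_S$ and $P\wedge I\in\cR_P$, relation (\ref{diff}) becomes
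\begin{equation}\label{F}
SF\wedge S+PF\wedge P\in\cR_S+\cR_P.
\end{equation}
The tensor $C$ also has this property. Indeed, for $J=\{S,P\}$,
$$
SC\wedge S+PC\wedge P=(J\wedge I+PJ\wedge P)-(J\wedge I+SJ\wedge S).
$$
As $F$ anticommutes with $S$ and $P$, it preserves each $L_\lambda$, and its eigenspaces there are invariant under $Z\mapsto S\bar Z$. Thus $F$ preserves a principal plane $\Pi$. Choose $c$ so that $F_0=F-\frac c2C$ vanishes on $\Pi$. Then $F_0$ satisfies (\ref{F}), and we compare the sectional curvatures of $Z\wedge W$ for $Z\in\Pi$ and $W\in\Pi^\perp$. The left-hand side gives
$$
\<SZ,Z\>\<SF_0W,W\>+\<PZ,Z\>\<PF_0W,W\>.
$$
An element of $\cR_S$ gives $|Z|^2k_0(W)+\<SZ,Z\>k_1(W)$ with $k_1(SW)=k_1(W)$, and one of $\cR_P$ gives a combination of $|Z|^2$ and $\<PZ,Z\>$. Therefore $\<SF_0W,W\>=k_1(W)$. But this quadratic form changes sign under $S$, so $F_0=0$.
\end{proof}

On $\U$ we always use the metric of Proposition \ref{struct}. Set
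$$
H=aS-bP+\tfrac c2\{S,P\}+\xi\otimes\xi-\tfrac12|\xi|^2I,\qquad R_0=R+H\wedge I+c\,S\wedge P.
$$
Exchanging $S$ and $P$ replaces $(\xi,a,b,c)$ by $(-\xi,-b,-a,c)$ and preserves $H$ and $R_0$.

\begin{proposition}\label{curv}
The tensor $R_0$ is a sum of curvature tensors $R_{\e\delta}$ on the spaces $L_{\e\delta}$. The equations
\begin{equation}\label{abc}
da=2a\xi+2cP\xi,\qquad db=-2b\xi+2cS\xi,\qquad dc=0
\end{equation}
hold on $L_+\oplus L_-$ at every point of $\U$. At regular points they hold on all of $TM$, and $R_0(\cdot\,,\cdot)\xi=0$.
\end{proposition}

\begin{proof}
Since $Q+H=2aS+cSP$, we have
$$
R_0=(R-Q\wedge I)+2a\,S\wedge I+c\,(SP\wedge I+P\wedge S).
$$
Thus $R_0\in\cR_S$ by (\ref{comm}), and $R_0\in\cR_P$ by symmetry. For $X,Y\in E_\pm$, the endomorphism $R_0(X,Y)$ vanishes on $E_\mp$ and commutes with $P$. Hence it vanishes on $E_\mp+PE_\mp\supset L_c$. So $R_0$ is a curvature tensor on $L_+\oplus L_-$, where $S$ and $P$ commute, and the first assertion follows.

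Write $(\beta\cdot A)(X,Y)=\beta(X)AY-\beta(Y)AX$ and $J=\{S,P\}$. The first two equations in (\ref{xi}) give
\begin{gather*}
d^\n S=S\xi\cdot I-\xi\cdot S,\qquad d^\n P=-P\xi\cdot I+\xi\cdot P,\\
d^\n C=J\xi\cdot I+\xi\cdot J-2P\xi\cdot S-2S\xi\cdot P,
\end{gather*}
and the definition of $R_0$ gives
\begin{align*}
(R-R_0)(\cdot\,,\cdot)\xi={}&a(\xi\cdot S+S\xi\cdot I)-b(\xi\cdot P+P\xi\cdot I)\\
&+\tfrac c2(\xi\cdot J+J\xi\cdot I)+c(P\xi\cdot S+S\xi\cdot P).
\end{align*}
The identity $R(\cdot\,,\cdot)\xi=d^\n(\n\xi)$ therefore reads
$$
\beta_1\cdot S+\beta_2\cdot P+\beta_3\cdot C=R_0(\cdot\,,\cdot)\xi,
$$
where $\beta_1=da-2a\xi-2cP\xi$, $\beta_2=db+2b\xi-2cS\xi$ and $\beta_3=\frac12dc$.

Evaluate it on $X\in\Pi^\perp$ and $Y\in\Pi$, for a principal plane $\Pi$. The $\Pi$-component shows that every $\beta_i$ vanishes on $\Pi^\perp$. The other component shows that $\beta_1(Y)S+\beta_2(Y)P+\beta_3(Y)C$ vanishes on $\Pi^\perp$. If $\dim L_c\geq4$, then all $\beta_i$ are zero. If $\dim L_c=2$ and the point is regular, then $L_+$ and $L_-$ are nonzero, and hence $\beta_1\pm\beta_2=0$. In this case $\beta_3\cdot C=0$ on $\Pi$, so $\beta_3=0$ as well.
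\end{proof}

\section{The examples}

In this section $(N_i,g_i)$ are arbitrary Riemannian manifolds. The assumption on the ranks concerns the total space only.

\subsection{Two elementary families}

\begin{example}\label{triple}
On $N_0\times N_1\times N_2$ take
$$
g=g_0+e^{2f_1}g_1+e^{2f_2}g_2,\qquad f_i\in C^\infty(N_0\times N_i).
$$
The splittings $N_1\times(N_0\times N_2)$ and $N_2\times(N_0\times N_1)$ are commuting product structures. If $f_2=0$, this is a triple product in the sense of \cite{mp}.
\end{example}

\begin{example}\label{wave}
Let $\phi(s)$ and $\psi(t)$ be smooth functions with $\phi'\psi'>0$. Then
$$
(x,y)=\tfrac12(s-t,\ \phi+\psi)\quad\mbox{and}\quad(\tilde x,\tilde y)=\tfrac12(s+t,\ \phi-\psi)
$$
are local coordinates on a plane domain $B$. On $B\times N_1\times N_2$ we have
$$
(dx^2+g_1)+\frac{1}{\phi'\psi'}(dy^2+g_2)=(d\tilde x^2+g_1)+\frac{1}{\phi'\psi'}(d\tilde y^2+g_2).
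$$
Each side exhibits a product structure, and $S-P$ has rank two.
\end{example}

\subsection{M\"obius pairs}

The conformal sphere $\Sf^m$ is the projectivized light cone of $\R^{m+1,1}$, and the metrics in its class are $\<dz,dz\>$ for sections $z$ of the cone. The complement of a point is conformal to $\R^p\times\R^q$, and that of a $(p-1)$-sphere to $\Hy^p\times\Sf^q$, where $p+q=m$. We call these product metrics, and their constant multiples, \emph{standard}.

\begin{example}\label{mob}
Let $z_1,z_2$ induce standard metrics on an open subset $B\subset\Sf^m$. Take $e_1,\dots,e_k\in\R^{m+1,1}$, $k\geq0$, such that each function $\<z_j,e_i\>$ is nowhere zero and depends on only one factor of the $j$-th product. Then
$$
\<dz_j,dz_j\>+\sum_i\<z_j,e_i\>^2g_i,\qquad j=1,2,
$$
are conformal metrics on $B\times N_1\times\dots\times N_k$, and both are locally Riemannian products.
\end{example}

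\subsection{Cyclide pairs}

Let $\cS$ and $\cP$ be orthogonal involutions of $\R^{m+2,2}$ whose four eigenspaces are Lorentzian of dimension at least three. In projective space, consider
$$
B(\cS,\cP)=\{[z]:\ \<z,z\>=\<\cS z,z\>=\<\cP z,z\>=0,\ \ \<\cS z,\cP z\>\neq0\}.
$$
In Lie sphere geometry, the first equation defines the space of oriented hyperspheres of $\Sf^{m+1}$, and each involution defines a cyclide of Dupin \cite{pi}. The next two equations say that $[z]$ touches both cyclides.

The vectors $u=\cS z$ and $v=\cP z$ span a Lorentzian plane orthogonal to $z$. Hence $B(\cS,\cP)$ is a manifold of dimension $m$, on which $\<dz,dz\>$ is a Riemannian metric for any local section $z$. The components $z_\pm=\frac12(z\pm u)$ are null and nonzero, so they define a map
\begin{equation}\label{proj}
B(\cS,\cP)\to\Sf^p\times\Sf^q,\qquad[z]\mapsto([z_+],[z_-]),\qquad p+q=m.
\end{equation}
Write $z_\pm=e^{f_\pm}\zeta_\pm$, where $\zeta_\pm$ are sections over the two spheres. Then
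$$
\<dz,dz\>=e^{2f_+}\<d\zeta_+,d\zeta_+\>+e^{2f_-}\<d\zeta_-,d\zeta_-\>.
$$
Thus (\ref{proj}) is a local diffeomorphism and defines a product structure $S$. In the same way $\cP$ defines $P$.

\begin{example}\label{cyc}
Let $e_1,\dots,e_k$, $k\geq0$, be common eigenvectors of $\cS$ and $\cP$, and let $B\subset B(\cS,\cP)$ be an open subset on which no $\<z,e_i\>$ vanishes. On $B\times N_1\times\dots\times N_k$ take
$$
g=\<dz,dz\>+\sum_i\<z,e_i\>^2g_i.
$$
If $\cS e_i=\pm e_i$, then $\<z,e_i\>=e^{f_\pm}\<\zeta_\pm,e_i\>$. Hence $S$ extends to a product structure that acts on $TN_i$ as $\cS$ does on $e_i$. The same holds for $P$.
\end{example}

\begin{proposition}\label{exist}
On $B(\cS,\cP)$, neither structure is closed near a point where $C\neq0$. For all $p,q\geq2$ there are involutions for which $B(\cS,\cP)$ has a component diffeomorphic to $\Sf^p\times\Sf^q$ that contains regular points.
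\end{proposition}

\begin{proof}
Normalize $z$ so that $\<u,v\>=-1/c$ is constant. For $X\in E_\pm$ we have $dz_\mp(X)=-\theta(X)z_\mp$. Therefore
$$
du(X)=dz(SX)-\theta(X)u+\theta(SX)z,
$$
and similarly for $v$. It follows that $\theta=c\<du,v\>=-\theta'$, and then that $d\theta=c\<C\,\cdot\,,\cdot\,\>$. This proves the first assertion.

Write $z=(x,y,t_1,t_2)\in\R^{p+1}\oplus\R^{q+1}\oplus\R^{0,2}$, and set
$$
\cS z=(x,-y,t_1,-t_2),\qquad\cP_0z=(x,-y,t_2,t_1).
$$
The three quadrics meet where $|x|=|t_1|$, $|y|=|t_2|$ and $t_1=(1\pm\sqrt2)t_2$. This set consists of two copies of $\Sf^p\times\Sf^q$, and on it $\<\cS z,\cP_0z\>=|x|^2+|y|^2\neq0$. By transversality, $B(\cS,\cP)$ is diffeomorphic to it for every $\cP$ close to $\cP_0$.

Choose $\cP$ to agree with $\cP_0$ on the orthogonal complement of a subspace $\R^p\oplus\R^q\subset\R^{p+1}\oplus\R^{q+1}$, and to have two orthogonal principal planes with $\cS$ on that subspace. The complement contains points of $B(\cS,\cP)$. At such a point the tangent space is $\R^p\oplus\R^q$, and $S,P$ are the restrictions of $\cS,\cP$. Thus $\dim L_c\geq4$ and $d\xi\neq0$ there, so there are regular points nearby.
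\end{proof}

\section{The main results}

The following result says that the examples exhaust all possibilities.

\begin{theorem}\label{main}
Let $S$ and $P$ be product structures on a connected conformal manifold $M^n$, with all factors of dimension at least two. Then each point of an open dense subset of $\{D\neq D'\}$ has a neighborhood on which the pair is, up to signs, as in Example \ref{triple}, \ref{wave}, \ref{mob} or \ref{cyc}.

If there is one regular point, then the regular points are dense in $M^n$. In that case, on an open dense subset, either only Example \ref{mob} or only Example \ref{cyc} is needed.
\end{theorem}

If there is no regular point, the proof shows that only the two elementary families are needed. Otherwise, we also have a global description.

\begin{theorem}\label{global}
Assume further that $M^n$ is compact and simply connected and has a regular point. Then the pair is globally as in Example \ref{cyc}. The base $B$ is a component of some $B(\cS,\cP)$ diffeomorphic to $\Sf^p\times\Sf^q$, with $p,q\geq2$. Moreover, $k\leq2$ and the vectors $e_i$ are timelike.
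\end{theorem}

By Proposition \ref{exist}, such pairs exist for all $p,q\geq2$.

\subsection{Hiepko's theorem}

A subbundle $K$ of $TM$ is \emph{spherical} if there is a section $\eta$ of $K^\perp$ such that $(\n_ZW)_{K^\perp}=\<Z,W\>\eta$ and $\n_Z\eta\in K$ for all sections $Z,W$ of $K$. We use the following result of Hiepko \cite{hi}; see also \cite{no}.

\begin{theorem}\label{hiepko}
Let $TM=K_0\oplus K_1\oplus\dots\oplus K_k$ be an orthogonal splitting of the tangent bundle of a Riemannian manifold. Assume that $K_i$ is spherical and $K_i^\perp$ is totally geodesic for $i\geq1$. Then the manifold is locally a warped product $B\times_{\rho_1}N_1\times\dots\times_{\rho_k}N_k$ with $TB=K_0$, $TN_i=K_i$ and $\eta_i=-\n\log\rho_i$. The decomposition is global if the manifold is complete and simply connected.
\end{theorem}

\subsection{Basic lemmata}

We first show that the equations propagate from one regular point.

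\begin{lemma}\label{cont}
If there is a regular point, then the regular points are dense, and $d\theta'=-d\theta$ everywhere. The functions $a,b,c$ extend smoothly, so that (\ref{xi}), (\ref{abc}) and $R_0(\cdot\,,\cdot)\xi=0$ hold on all of $M^n$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a geodesic of the Weyl connection $D^0=\frac12(D+D')$ that starts at a regular point. Take a $D^0$-parallel conformal frame along $\sigma$ and declare it orthonormal. The components of $\sigma'$ are constant. At regular points, (\ref{xi}) and (\ref{abc}) therefore give an autonomous polynomial system of ordinary differential equations for $a,b,c$ and the components of $S,P,\xi$.

Let $f$ be the product of the squared norms of $\xi$, $C$, $\Lambda^3(S+P)$ and $\Lambda^3(S-P)$. It is nonzero exactly at the regular points. Let $\Delta$ be the Gram determinant of $S,P,C$. Consider the maximal interval $[0,t_0)$ to which $a,b,c$ extend smoothly with the system satisfied. On it, all these functions are analytic.

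Suppose that $\sigma(t_0)$ is defined. The equations for $a,b,c$ are linear, so the solution stays bounded and has an analytic continuation past $t_0$. The smooth functions $f$ and $\Delta$ agree with nonzero analytic functions to the left of $t_0$, and hence vanish at most to finite order at $t_0$. Thus $\sigma(t)$ is regular for all $t\neq t_0$ close to $t_0$. By (\ref{xi}) and Cramer's rule, $a,b,c$ are there quotients of smooth functions by $\Delta$. Being bounded on the left, they are smooth across $t_0$. This contradicts the maximality.

It follows that the regular points are dense in every normal neighborhood of a regular point. The functions $a,b,c$ extend smoothly to that neighborhood, since the solution depends smoothly on $\sigma'(0)$. Every point in the closure of the regular set lies in such a neighborhood. We conclude by connectedness and continuity.
\end{proof}

The fibers of the warped products will be tangent to the spaces
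$$
K_{\e\delta}=L_{\e\delta}\cap\ker\xi.
$$
Where $R_0(\cdot\,,\cdot)\xi=0$, the tensor $R_{\e\delta}$ is a curvature tensor on $K_{\e\delta}$.

\begin{lemma}\label{warp}
Assume that $K=K_{\e\delta}$ is a nonzero subbundle over an open set on which (\ref{xi}) holds, and that (\ref{abc}) holds on $K$. Then $K$ is spherical, $K^\perp$ is totally geodesic, and
\begin{equation}\label{eta}
\eta-\xi\in E_\e,\qquad\eta+\xi\in E'_\delta.
\end{equation}
Moreover, $\n_ZS$ and $\n_ZP$ map $K^\perp$ into $K$ for all $Z\in K$.
\end{lemma}

\begin{proof}
The kernel of the linear map $\Lambda Y=((\e I-S)Y,(\delta I-P)Y,\xi(Y))$ is $K$. For a section $Z$ of $K$ and any $X$, equations (\ref{xi}) give
$$
\Lambda\n_XZ=\<X,Z\>\big((\e I-S)\xi,\ -(\delta I-P)\xi,\ -\e a-\delta b\big).
$$
Hence $(\n_XZ)_{K^\perp}=\<X,Z\>\eta$, where $\eta\in K^\perp$ satisfies (\ref{eta}) and $\xi(\eta)=-\e a-\delta b$. In particular, $K^\perp$ is totally geodesic.

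The last assertion of the lemma is immediate from (\ref{xi}), which also gives $\n_Z\xi\in K$. By (\ref{abc}), we have $Z(a)=Z(b)=0$. Differentiate along $Z$ the three equations that determine $\eta$. The ranges of $\e I-S$ and $\delta I-P$ are orthogonal to $K$, so we obtain $\Lambda\n_Z\eta=0$. Thus $K$ is spherical.
\end{proof}

When Theorem \ref{hiepko} is applied to subbundles of this kind, the last assertion shows that the restrictions of $S$ and $P$ to $TB$ do not depend on the fiber variables.

To integrate the equations on the base, we enlarge the usual tractor bundle \cite{beg} by two directions. Assume that (\ref{xi}), (\ref{abc}) and $R_0(\cdot\,,\cdot)\xi=0$ hold. On the sum of $TM$ and a trivial bundle with frame $z,\hat z,u,v$, define a connection by
\begin{align*}
\d_XY&=\n_XY+\<X,Y\>\hat z+\<HX,Y\>z+c\<PX,Y\>u+c\<SX,Y\>v,\\
\d_Xz&=X,\qquad\d_X\hat z=HX+c\,\xi(PX)u-c\,\xi(SX)v,\\
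\d_Xu&=SX-\xi(X)u+\xi(SX)z,\qquad\d_Xv=PX+\xi(X)v-\xi(PX)z.
\end{align*}
If $c\neq0$, let $\V$ be the whole bundle. If $c=0$, let $\V$ be the parallel subbundle spanned by $TM$, $z$ and $\hat z$. Extend the metric to $\V$ so that the only new nonzero products are $\<z,\hat z\>=-1$ and, if $c\neq0$, $\<u,v\>=-1/c$. Then $\d$ is a metric connection on $\V$. The construction is symmetric in $S$ and $P$, with $u$ and $v$ exchanged.

\begin{lemma}\label{bundle}
The curvature of $\V$ is $R_0$ on $TM$ and zero on the orthogonal complement. If $c\neq0$, there are parallel orthogonal involutions $\cS,\cP$ of $\V$, with Lorentzian eigenbundles, such that $\cS z=u$ and $\cP z=v$. Their common eigenbundles $\V_{\e\delta}$ satisfy $\V_{\e\delta}\cap z^\perp=K_{\e\delta}$.
\end{lemma}

\begin{proof}
Set $X^\sharp=X+\xi(X)z$ and $w=\hat z+\xi+\frac12|\xi|^2z-2au$. Using (\ref{abc}) and
$$
H+\n\xi=2aS+cSP+\xi\otimes\xi-\tfrac12|\xi|^2I,
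$$
we obtain, for any value of $c$,
\begin{equation}\label{frame}
\begin{aligned}
\d_Xz&=X^\sharp-\xi(X)z,\qquad\d_Xu=(SX)^\sharp-\xi(X)u,\\
\d_Xv&=(PX)^\sharp+\xi(X)v-2\xi(PX)z,\\
\d_Xw&=c(SPX)^\sharp+\xi(X)w-2c\,\xi(PX)u,\\
\d_XY^\sharp&=(\hat D_XY)^\sharp+\<X,Y\>w+c\<SX,Y\>v\\
&\quad+\<(2aI+cP)X,Y\>u+\<S(2aI+cP)X,Y\>z.
\end{aligned}
\end{equation}
The curvature $R^\d$ annihilates $z$, because $H$ is symmetric.

Suppose that $c\neq0$. Let $\cS$ exchange $z$ with $u$ and $cv$ with $w$, and send $X^\sharp$ to $(SX)^\sharp$. It is parallel by (\ref{frame}). The vectors $z,u,cv,w$ are null and orthogonal to all $X^\sharp$, and their only nonzero products are $\<z,w\>=\<u,cv\>=-1$ and $\<w,cv\>=2a$. Hence $\cS$ is orthogonal and its eigenbundles are Lorentzian. Define $\cP$ symmetrically, by means of $w'=\hat z-\xi+\frac12|\xi|^2z+2bv$. Since $R^\d$ commutes with both involutions, it annihilates $u$, $v$ and $w$.

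Suppose that $c=0$. Then $d\xi=0$, and (\ref{frame}) gives $R^\d w=0$. It also gives $R^\d u=0$, since the torsion of $\hat D$ is $\xi(Y)X-\xi(X)Y$. Thus $R^\d$ annihilates the section $w_0=w+2au$ of $\V$.

In both cases, skew-symmetry shows that $R^\d$ maps $TM$ into $TM\oplus\R z$. Its $TM$-component is $R+H\wedge I+cS\wedge P=R_0$. Its $z$-component vanishes, because $R_0(\cdot\,,\cdot)\xi=0$ and the image is orthogonal to $w$ if $c\neq0$, and to $w_0$ if $c=0$. Then $R^\d\hat z=0$ as well.

Finally, let $c\neq0$. A vector of $\V_{\e\delta}\cap z^\perp$ is orthogonal to $u,v,w$ and $w'$. Hence it is a tangent vector $Z$ with $\xi(Z)=0$. On such vectors, $\cS Z=(SZ)^\sharp$, and similarly for $\cP$. The last assertion follows.
\end{proof}

\section{The proof of Theorem \ref{main}}

An open dense subset of $\{D\neq D'\}$ is covered by the interior of $\{C=0\}$, the interior of the exceptional set, and the regular set. We treat them in turn.

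\subsection{The case $L_c=\{0\}$}

Here the four spaces $L_{\e\delta}$ form subbundles. They are not all nonzero, by Lemma \ref{first}. If two of them vanish, then they are opposite, so $P=\pm S$ and $D=D'$. After changing signs, we may therefore assume that only $L_{--}$ vanishes. Set $T_0=L_{++}$, $T_1=E_-$ and $T_2=E'_-$.

The bundles $T_0\oplus T_2=E_+$ and $T_0\oplus T_1=E'_+$ are integrable and umbilical. Hence $\<\n_XY,Z\>=0=\<\n_YX,Z\>$ for $X\in T_1$, $Y\in T_2$ and $Z\in T_0$, and $T_1\oplus T_2$ is integrable too. So $M^n$ is locally a product $N_0\times N_1\times N_2$ with $TN_i=T_i$.

By the local form of the two structures, the conformal classes induced on $T_1$, $T_2$, $T_0\oplus T_1$ and $T_0\oplus T_2$ depend only on the corresponding variables. In particular, the class on $T_0$ is represented by a metric $g_0$ on $N_0$. The metric in the class of $g$ that restricts to $g_0$ is as in Example \ref{triple}.

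\subsection{The exceptional case}

We may assume that $\dim L_c=2$ and $L_-=\{0\}$. By Lemma \ref{first}, we have $K_{++}=L_{++}$ and $K_{--}=L_{--}$. Proposition \ref{curv}, Lemma \ref{warp} and Theorem \ref{hiepko} give
$$
g=h+\rho_1^2g_1+\rho_2^2g_2
$$
on a product $B^2\times N_1\times N_2$. Take coordinates on $B^2$ with $\d_x\in E_+$ and $\d_y\in E_-$, and write $h=A_1^2dx^2+A_2^2dy^2$. As $E_\pm$ are umbilical, $A_1/\rho_1$ does not depend on $y$, and $A_2/\rho_2$ does not depend on $x$. After changing the parameters and doing the same for $P$, we have
$$
h=\rho_1^2dx^2+\rho_2^2dy^2=\rho_1^2d\tilde x^2+\rho_2^2d\tilde y^2.
$$
Since $C\neq0$, the functions $s=\tilde x+x$ and $t=\tilde x-x$ are coordinates, and
$$
ds\,dt=(\rho_2/\rho_1)^2\,d(y+\tilde y)\,d(y-\tilde y).
$$
Changing the sign of $\tilde y$ if necessary, we obtain $y+\tilde y=\phi(s)$ and $y-\tilde y=\psi(t)$, with $\phi'\psi'=(\rho_1/\rho_2)^2$. This is Example \ref{wave}.

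\subsection{The regular case}\label{reg}

We work on the open dense subset where the spaces $K_{\e\delta}$ have locally constant dimension. Let $K_1,\dots,K_k$ be the nonzero ones. By Lemma \ref{warp} and Theorem \ref{hiepko}, the manifold is locally $B^m\times_{\rho_1}N_1\times\dots\times_{\rho_k}N_k$.

Let $\W$ be the orthogonal complement of $K_1\oplus\dots\oplus K_k$ in $\V$. For $X\in TB$ and a section $Z$ of $K_i$, we have $\d_XZ=\n_XZ\in K_i$. Hence $\W$ is parallel along a leaf $B$, and it is flat there by Lemma \ref{bundle}. After trivializing it, $z$ becomes a map from $B$ into the light cone of $\R^{m+1,1}$ if $c=0$, and of $\R^{m+2,2}$ if $c\neq0$. This map induces the metric of $B$.

Let $Z$ be a unit vector field of $N_i$ divided by $\rho_i$, and let $X$ be a vector field of $B$. Then $\d_XZ=0$ and $[X,Z]=-X(\log\rho_i)Z$. Thus $R^\d(X,Z)Z=0$ reads $\d_X(\rho_i\d_ZZ)=0$. It follows that the $\W$-component $e_i$ of $-\rho_i\d_ZZ$ is a constant vector. Moreover, $\<z,e_i\>=\rho_i$, and hence
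$$
g=\<dz,dz\>+\sum_i\<z,e_i\>^2g_i.
$$

Suppose that $c\neq0$. Then $\cS$ and $\cP$ restrict to constant involutions of $\R^{m+2,2}$ with Lorentzian eigenspaces, and $[z]$ is a local diffeomorphism into $B(\cS,\cP)$. By (\ref{frame}), the point $[z\mp u]$ is constant along $E_\pm$. Thus $S$ is the structure defined by $\cS$, and likewise for $P$. If $K_i=K_{\e\delta}$, then $Z$ is a section of the parallel bundle $\V_{\e\delta}$. Hence so is $\d_ZZ$, and $e_i$ is a common eigenvector. This is Example \ref{cyc}.

Suppose that $c=0$, and write $\xi=d\va$. The section $z_1=e^\va z$ induces the metric $e^{2\va}g$, for which $S$ is parallel. By (\ref{abc}) and (\ref{frame}), the null vector $w_1=e^{-\va}w_0$ satisfies
$$
\<z_1,w_1\>=-1,\qquad dw_1=\mu\,dz_1\circ S,
$$
where $\mu=2ae^{-2\va}$ is constant. If $\mu=0$, then $w_1$ is constant and $z_1$ induces a standard Euclidean metric. Otherwise, the maps $\nu_\pm=w_1\pm\mu z_1$ are orthogonal to each other and have squared norms $\mp2\mu$. Also, $\nu_\pm$ depends only on the factor tangent to $E_\pm$, and immerses it. Therefore they take values in complementary orthogonal subspaces, and $z_1=(\nu_+-\nu_-)/2\mu$ induces a standard product of a hyperbolic space and a sphere. By symmetry, $z_2=e^{-\va}z$ induces a standard metric for $P$. By (\ref{eta}), each of $\<z_1,e_i\>=e^\va\rho_i$ and $\<z_2,e_i\>=e^{-\va}\rho_i$ depends on only one factor of the corresponding product. This is Example \ref{mob}.

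The last part of the theorem follows from Lemma \ref{cont}, since $c$ vanishes either everywhere or nowhere. \qed

\medskip
We record a uniqueness statement that follows from the proof.

\begin{corollary}
Let $(S,P_1)$ and $(S,P_2)$ be pairs. At the points of $\U_1\cap\U_2$ where $d\theta\neq0$, the Weyl connections of $P_1$ and $P_2$ coincide.
\end{corollary}

\begin{proof}
There we have $d\theta_1=d\theta_2=-d\theta\neq0$. Suppose that the connections differ on an open subset. If $P_1$ and $P_2$ fail to commute at one of its points, then Proposition \ref{struct} gives $d\theta_1=-d\theta_2$. If they commute, they are as in Example \ref{triple}, where $d\theta_i$ is a section of $T^*N_0\wedge T^*N_i$. Both alternatives are impossible.
\end{proof}

\section{The proof of Theorem \ref{global}}

By Lemma \ref{cont} and simple connectedness, the metric of Proposition \ref{struct} is globally defined, and (\ref{xi}) and (\ref{abc}) hold everywhere. The proof has three steps.

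\begin{lemma}
The constant $c$ is not zero.
\end{lemma}

\begin{proof}
Otherwise, $\xi=d\va$ for a nonconstant function $\va$. Its Hessian is $aS+bP$, with $a=a_0e^{2\va}$ and $b=b_0e^{-2\va}$. After changing the signs of $S$ and $P$, we may assume that $a_0,b_0\geq0$. The Hessian is semidefinite at a maximum and at a minimum of $\va$. If one of the two constants is zero, it follows that so is the other. Then $\xi$ is parallel and has a zero, a contradiction.

Thus $a,b>0$. The Hessian is indefinite on any principal plane, so $L_c=\{0\}$ at both extremal points. Furthermore, $L_{++}=\{0\}$ at the maximum and $L_{--}=\{0\}$ at the minimum. But $\dim L_{++}-\dim L_{--}=\frac12\mathrm{tr}\,(S+P)$ is constant. Hence $P=-S$ at both points, and the Hessian there is $(a-b)S$. So $a=b$ at both points, and $\va$ is constant, again a contradiction.
\end{proof}

\begin{lemma}\label{pole}
Assume that $\V_{\e\delta}\neq0$, and that the set $\Sigma$ where $z\perp\V_{\e\delta}$ is not empty. Then $\Sigma$ is closed and nowhere dense, and $R_{\e\delta}=0$ outside $\Sigma$.
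\end{lemma}

\begin{proof}
On $\Sigma$ we have $\V_{\e\delta}=K_{\e\delta}$, so this parallel bundle is positive definite. Let $z'$ be the projection of $z$ onto it, and set $\rho=|z'|$. Then $\Sigma=\{\rho=0\}$. It has no interior, since $\d_Zz'=Z$ for $Z\in K_{\e\delta}$.

Outside $\Sigma$, the space $K=K_{\e\delta}$ is a subbundle, which we may assume to be nonzero. For a unit section $Z$ of $K$, the component of $\d_ZZ$ orthogonal to $K$ is $-z'/\rho^2$. Hence $\eta=-\n\log\rho$, and $M^n\setminus\Sigma$ is locally a warped product with warping function $\rho$ and fiber $N$ tangent to $K$. In orthonormal frames, the Gauss equation of the fibers reads
$$
\rho^2R_{\e\delta}=R^N-\tfrac12I\wedge I.
$$
Thus $\rho^2|R_{\e\delta}|$ is constant along curves orthogonal to $K$.

Join a given point to $\Sigma$ by a shortest geodesic $\sigma$. By Clairaut's relation, $\rho\,|\sigma'_K|$ is constant. Since $\rho$ tends to zero, $\sigma$ is orthogonal to $K$. As $R_0$ is bounded, $R_{\e\delta}$ vanishes at the given point.
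\end{proof}

For the last step, let $K_1,\dots,K_k$ be the nonzero spaces $K_{\e\delta}$ for which $z$ is nowhere orthogonal to $\V_{\e\delta}$. They form subbundles over $M^n$. By Lemma \ref{warp} and Theorem \ref{hiepko},
$$
M^n=B\times_{\rho_1}N_1\times\dots\times_{\rho_k}N_k
$$
globally, and $B$ is compact and simply connected. By Lemma \ref{pole}, the curvature $R^\d$ vanishes on $TB\times TB$ over a dense set, and hence everywhere.

The argument of Section \ref{reg} now gives a globally defined local diffeomorphism $[z]\colon B\to B(\cS,\cP)$, and common eigenvectors $e_i$ with $\rho_i=\<z,e_i\>$. The composition of $[z]$ with (\ref{proj}) is a finite covering of $\Sf^p\times\Sf^q$ by a simply connected manifold. Hence $p,q\geq2$ and the covering is a diffeomorphism. In particular, $[z]$ embeds $B$ as a component of $B(\cS,\cP)$.

Since $\rho_i$ has no zeros, $e_i$ is not orthogonal to any null direction of the eigenspace of $\cS$ that contains it. So $e_i$ is timelike. The vectors $e_i$ lie in different common eigenspaces, and are therefore mutually orthogonal. Thus $k\leq2$. \qed

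\end{document}
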